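\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\BL}{\mathbb{L}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\mot}{\mathsf{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
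\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\title{Morse functions on the Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Loeser and Wyss which identifies the virtual Chow motive of the moduli space of twisted $\SL_n$-Higgs bundles with the stringy virtual motive of its $\PGL_n$ mirror. Once poles are allowed, the locus fixed by a torsion line bundle is the critical locus of an explicit linear combination of eigenvalues of the Higgs field. Together with Poincar\'e duality, this observation replaces the motivic integrals and the support theorems of the earlier proofs. The identity is obtained relatively over the Hitchin base.
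\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this paper is to give a short proof of the motivic form of topological mirror symmetry established by Loeser and Wyss \cite{LW}.

\subsection{Reminders on topological mirror symmetry}
Let $k$ be an algebraically closed field of characteristic zero and $C$ a smooth connected projective curve of genus $g\geq 2$ over $k$. Fix $n\geq 2$, the case $n=1$ being trivial. For a line bundle $L$ of degree prime to $n$, let $\M^L$ be the moduli space of stable Higgs bundles $(E,\theta\colon E\to E\otimes K_C)$ of rank $n$ with $\det E\cong L$ and $\tr\theta=0$. Put $J=\Pic^0(C)$. The group $\Gamma=J[n]$ acts on the smooth variety $\M^L$ by tensor product, and the quotient orbifold parametrizes $\PGL_n$-Higgs bundles.

Hausel and Thaddeus \cite{HT} predicted that the Hodge numbers of $\M^L$ are suitably twisted stringy Hodge numbers of this orbifold. Groechenig, Wyss and Ziegler \cite{GWZ} proved this by $p$-adic integration, and Loeser and Wyss \cite{LW} lifted the result to virtual Chow motives. Maulik and Shen \cite{MS} later found a sheaf-theoretic proof of the conjecture, which Hoskins and Pepin Lehalleur \cite{HPL} refined to an isomorphism of motives.

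\subsection{The main result}
Let $\Lambda=\mathbb{Q}(\mu_{|\Gamma|})$, and identify $\mu_n(k)$ with $\mu_n(\Lambda)$. The Weil pairing attaches to $\gamma\in\Gamma$ a character $\varrho_\gamma=\langle\gamma,\cdot\rangle$ of $\Gamma$. Let $\M^{L,\gamma}$ be the fixed locus of $\gamma$. Fix a primitive $n$-th root of unity $\xi$. If $\gamma$ has the eigenvalues $\xi^{c_j}$, $1\leq c_j\leq n$, on the tangent space at a fixed point, its weight is $w(\gamma)=\frac1n\sum_j c_j$.

We write $\mathrm{M_{rat}}(k,\Lambda)$ for the category of Chow motives, $\BL$ for the Lefschetz class, and
\[\BA=\BZ\bigl[\BL^{\pm1},\ (1-\BL^{j})^{-1}\ (j>0)\bigr].\]
The virtual motive of a variety $X$ is denoted by $[X]$. If $\Gamma$ acts on $X$, the part belonging to a character $\kappa$ is denoted by $[X]_\kappa$. The following statement is \cite[Theorem 5.3.3]{LW}, which contains \cite[Theorem 1.3.1]{LW}.

\begin{theorem}\label{main}
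Suppose that $d=\deg L$, $d'=\deg L'$ and $q$ are prime to $n$. Then
\[
\BL^{-\dim \M^L}[\M^L]=\sum_{\gamma\in\Gamma}\BL^{-w(\gamma)}\,[\M^{L',\gamma}]_{\varrho_\gamma^{-q}}
\]
in $K_0(\mathrm{M_{rat}}(k,\Lambda))\otimes_{\BZ[\BL^{\pm1}]}\BA$.
\end{theorem}

We prove it one character at a time and over the Hitchin base (Theorem \ref{relative}), so that the identity also holds for every Hitchin fiber. We do not recover the isomorphism of \cite{HPL}.

\subsection{Strategy of proof}
The proof in \cite{LW} extends Cluckers--Loeser integration to equivariant functions with values in motives and establishes a volume formula for orbifolds. It then compares integrals on Hitchin fibers through N\'eron models and Grothendieck's pairing. The route through \cite{MS} and \cite{HPL} uses the decomposition theorem, support theorems and the endoscopic correspondence from the proof of the fundamental lemma \cite{Ngo2}. To reach motives it also needs motivic vanishing cycles, a proof that the motives involved are abelian, and a conservativity theorem.

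None of this is used here. Our starting point is the following remark: if a virtual relative motive $\alpha$ vanishes outside a closed subvariety $i\colon H\to S$, then $i^!\alpha=i^*\alpha$. Any other way of computing $i^!\alpha$ therefore gives an equation for $\alpha$. We allow the Higgs field $2g$ simple poles, call the resulting moduli space $\N$, and compute $i^!$ three times.

(1) Over integral spectral curves, the class $[\N]_{\varrho_\gamma}$ vanishes outside the image of $\N^\gamma$. On an \'etale neighborhood of this image we write down a linear combination $F$ of the eigenvalues of $\theta$ at finitely many points of $C$. By the residue theorem $F$ vanishes on $\N^\gamma$, and by Serre duality its critical scheme is exactly $\N^\gamma$. Taking $H=\{F=0\}$ and blowing up once, we find that $[\N]_{\varrho_\gamma}$ is a Tate twist of $[\N^\gamma]_{\varrho_\gamma}$.

(2) Generic residues force the spectral curve to be integral. A class which fails to vanish only for special residues satisfies both $i^!\alpha=i^*\alpha$ and $i^!\alpha=\BL^e i^*\alpha$ with $e>0$. So the identity extends to the whole Hitchin base.

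(3) The poles are removed by applying the computation of (1) to a quadratic function of the residues.

The function $F$ of step (1) is the main point, and appears to be new. Several other ideas are borrowed. Adding poles and removing them by a quadratic function is the method of Maulik and Shen \cite{MS}, whose work is the closest to ours. The vanishing outside the endoscopic locus is due to Ng\^o \cite{Ngo1} and Hausel--Pauly \cite{HP}, and the description of the fixed loci to Narasimhan--Ramanan \cite{NR}. Generic residues are combined with the Grothendieck--Springer map in \cite{HMMS} and \cite{MSY}. Supports are studied through critical points in \cite{MiS}, and duality on Grothendieck groups is applied to nearby fibers in \cite{Bi}. What we need from these sources is proved below. Apart from classical facts on curves and Higgs bundles, we quote only the general properties of motives listed in \ref{groth}.

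\subsection{Organization of the paper}
Section \ref{sec2} contains the two general computations of $i^!$. Section \ref{sec3} recalls the geometry of Higgs bundles and Prym varieties, and Section \ref{sec4} studies the function $F$. In Section \ref{sec5} we deduce Theorem \ref{main} from its analogue with poles, which is proved in Section \ref{sec6}.

\section{Reminders and complements on \'etale motives}\label{sec2}

\subsection{Grothendieck groups}\label{groth}
Varieties are quasi-projective and may be reducible. Let $\DA(S)$ be the category of constructible \'etale motives over $S$ with coefficients in $\Lambda$. We use the following standard facts.
\begin{enumerate}
\item[(a)] These categories are pseudo-abelian. They carry the six operations and a duality $\BD$, with the usual base change, projection, localization and purity formulas. For smooth $X$ one has $\Hom(\one_X,\one_X(j)[2j])=\CH^j(X)\otimes\Lambda$ \cite{Ay1,Ay2,CD}.
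\item[(b)] The category at a generic point of $S$ is the $2$-colimit of the categories of its open neighborhoods. Isomorphisms are detected at geometric points. Morphisms over a field are the Galois invariant morphisms over its algebraic closure \cite{Ay2,CD}.
\item[(c)] $K_0(\DA(k))=K_0(\mathrm{M_{rat}}(k,\Lambda))$, by \cite[Appendice B]{Ay2} and \cite{Bo}.
\item[(d)] For a connected commutative algebraic group $G$, multiplication by a non-zero integer is an automorphism of the homological motive $M(G)$ \cite[Theorem 3.3]{AHP}.
\end{enumerate}

Put $\BL=[\one(-1)[-2]]$ and $\K(S)=K_0(\DA(S))\otimes_{\BZ[\BL^{\pm1}]}\BA$. If $h\colon X\to S$ is $\Gamma$-invariant, $[X]_\kappa\in\K(S)$ is the class of the $\kappa$-isotypical summand of $h_!\one_X$. It is compatible with base change and with direct image with compact supports. The next two lemmas are well known; compare \cite[2.1 and 2.5]{LW}.

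\begin{lemma}\label{points}
A class $\alpha\in\K(S)$ which vanishes at every point of the scheme $S$ is zero. If it vanishes at every point outside a closed subscheme $i\colon H\to S$, then $i^!\alpha=i^*\alpha$.
\end{lemma}

\begin{proof}
If $j$ is the open complement of a closed immersion $i$, then $\alpha=j_!j^*\alpha+i_*i^*\alpha$. By (b), a class vanishing at a generic point vanishes near it, so the first claim follows by noetherian induction. In the second situation we get $\alpha=i_*i^*\alpha$, and $i^!i_*$ is the identity.
\end{proof}

\begin{lemma}\label{homotopy}
Let a connected commutative algebraic group $G$ act on a projective variety $X$, over a field containing $k$. Then the torsion points of $G$ act trivially on the motive of $X$.
\end{lemma}

\begin{proof}
By (d), a torsion point and the origin define the same morphism $\one\to M(G)$. Tensor it with $M(X)$ and compose with the action $M(G)\otimes M(X)\to M(X)$. The statement for the cohomological motive follows by duality.
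\end{proof}

\subsection{Ordinary double points}
A non-degenerate quadratic space of even dimension over an algebraically closed field has two families of maximal isotropic subspaces. Two such subspaces lie in the same family if and only if their intersection has even codimension in each. Isometries of determinant $1$ preserve both families. For a quadratic bundle of even rank, with values in a line bundle, the families form an \'etale double cover of the base. We call a section of this cover an \emph{orientation}.

\begin{proposition}\label{morse}
Let $h\colon X\to S$ be proper and $\Gamma$-invariant, with $X$ smooth of pure dimension, and let $i\colon H\to S$ be a closed subscheme locally defined by one equation. Let $Z\subset X$ be a smooth closed subvariety of pure codimension $2c>0$. Assume that $X_H=h^{-1}(H)$ is a smooth hypersurface away from $Z$, and that its equation vanishes to second order along $Z$ with non-degenerate Hessian on the normal bundle. If the normal bundle has a $\Gamma$-invariant orientation, then for every character $\kappa$
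\[
i^![X]_\kappa-\BL\, i^*[X]_\kappa=(1-\BL)\,\BL^{c}\,[Z]_\kappa\quad\text{in }\K(H).
\]
\end{proposition}

\begin{proof}
Blowing up $Z$ gives a resolution $\widetilde X_H$ of $X_H$. Its exceptional divisor is a bundle $p\colon Q\to Z$ of smooth quadrics of dimension $2c-2$. For every $\kappa$,
\[
i^*[X]_\kappa=[\widetilde X_H]_\kappa-[Q]_\kappa+[Z]_\kappa .
\]
If $T$ is smooth, and proper over the base, Poincar\'e duality reads $\BD[T]_\kappa=\BL^{-\dim T}[T]_{\kappa^{-1}}$. Since $i^!=\BD i^*\BD$, we get
\[
i^![X]_\kappa=\BL[\widetilde X_H]_\kappa-\BL^2[Q]_\kappa+\BL^{2c}[Z]_\kappa .
\]
Therefore
\[
i^![X]_\kappa-\BL\, i^*[X]_\kappa=(1-\BL)\,\BL\,\bigl([Q]_\kappa-(1+\BL+\dots+\BL^{2c-2})[Z]_\kappa\bigr).
\]

It remains to see that the last bracket is $\BL^{c-1}[Z]_\kappa$. The linear spaces of the chosen family are parametrized by a smooth projective $Z$-scheme with connected fibers. Cut the universal linear space by the top power of a relatively ample class of this scheme, push forward to $Q$, divide by the degree, and average over $\Gamma$. This gives an invariant class in $\CH^{c-1}(Q)\otimes\Lambda$ which restricts on each geometric fiber to the class of a linear space. Together with the powers of the hyperplane class it defines an equivariant morphism
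\[
\one_Z(1-c)[2-2c]\ \oplus\ \bigoplus_{j=0}^{2c-2}\one_Z(-j)[-2j]\longrightarrow p_*\one_Q .
\]
It is an isomorphism, because each geometric fiber is cellular and these classes form a basis of its rational Chow group.
\end{proof}

\subsection{Extending generic identities}
Let $\ft\to\fc$ be a finite flat morphism of smooth connected varieties, and let $B$ be a variety over $\fc$. Call a motive on $B$ \emph{admissible} if it is a direct summand of $h_*\one_X$, where $h\colon X\to B$ is proper and $X\to\fc$ factors through a smooth morphism $X\to\ft$. The next statement is modeled on the rational smoothness of the nilpotent cone \cite{BM}. Its proof uses Saito's notion of transversality \cite{Sa}.

\begin{proposition}\label{extend}
Let $\alpha\in\K(B)$ be an $\BA$-linear combination of classes of admissible motives. If $\alpha$ vanishes over a non-empty open subset of $\fc$, then $\alpha=0$.
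\end{proposition}

\begin{proof}
By Lemma \ref{points} there is a largest open subset of $\fc$ over which $\alpha$ vanishes. Suppose that its complement $S$ is not empty. Shrinking $\fc$ around a generic point of $S$, we may assume that $S$ and its reduced preimage in $\ft$ are smooth, of pure codimension $e>0$. Write $i$ for the inclusion of $S$ and for all its base changes.

Let $\cG$ be the cone of the Gysin morphism $i_*\one_S(-e)[-2e]\to\one_\fc$. Say that a motive $\cF$ on a $\fc$-scheme is \emph{transversal} if $i^!(\cF\otimes\cG)=0$, where $\cG$ is pulled back from $\fc$. Equivalently, the induced morphism
\[
i^*\cF(-e)[-2e]\longrightarrow i^!\cF
\]
is invertible. By base change and the projection formula, transversality is preserved by smooth pullback and by proper direct image. It also passes to direct summands. The motive $\one_\ft$ is transversal. Indeed, by purity, on each component of the preimage of $S$ the above morphism is a scalar, namely the multiplicity of that component in the flat pullback of the cycle $S$.

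So admissible motives are transversal, and $i^!\alpha=\BL^e i^*\alpha$. But $i^!\alpha=i^*\alpha$ by Lemma \ref{points}. Since $1-\BL^e$ is invertible, $i^*\alpha=0$. Hence $\alpha=0$, contrary to the choice of $S$.
\end{proof}

\section{Higgs bundles, Prym varieties and pairings}\label{sec3}

\subsection{Higgs bundles with poles}\label{poles}
Fix a reduced divisor $\Delta$ of degree $2g$ on $C$ and put $D=K_C(\Delta)$, so that $\deg D=4g-2$. Define $\N=\N^L$ like $\M^L$, with Higgs fields $\theta\colon E\to E\otimes D$. It is quasi-projective, and the characteristic polynomial is a proper $\Gamma$-invariant morphism \cite{Ni}
\[
h\colon \N\longrightarrow\B=\bigoplus_{j=2}^nH^0(C,D^j).
\]
The subvariety $\M^L\subset\N^L$ is defined by the vanishing of the residues of $\theta$. It maps to the subspace $\A=\bigoplus_{j=2}^n H^0(C,K_C^j)$.

The deformations of $(E,\theta)$ are governed by the complex
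\[
\cC=[\cE\xrightarrow{\ad\theta}\cE\otimes D]
\]
in degrees $0$ and $1$, where $\cE$ is the bundle of traceless endomorphisms of $E$. For a line bundle $\ell$ on $C$, the trace form and Serre duality give
\begin{equation}\label{serre}
\BH^j(\cC\otimes\ell)^*=\BH^{2-j}(\cC\otimes\ell^{-1}(-\Delta)).
\end{equation}
By stability $\BH^0(\cC)=0$, so $\BH^2(\cC)=\BH^2(\cC(-\Delta))=0$. Hence $\N$ is smooth with tangent space $\BH^1(\cC)$, and $\BH^1(\cC)\to\BH^1(\cC|_\Delta)$ is onto. The latter means that the residue morphism
\begin{equation}\label{resmap}
\res\colon\N\longrightarrow[\mathfrak{sl}_n/\PGL_n]^{\Delta}
\end{equation}
is smooth, as was observed in \cite{MS}.

\subsection{Fixed loci}\label{fixed}
Let $\gamma\in\Gamma$ have order $m$. We view it as a line bundle, fix an isomorphism $\gamma^m\cong\cO_C$, and put
\[
r=n/m,\qquad v=n^2-mr^2 .
\]
The vectors $\epsilon$ in the total space of $\gamma$ with $\epsilon^m=1$ form a connected \'etale $\mu_m$-cover $\nu\colon C_\gamma\to C$.

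The fixed locus $\N^\gamma=\N^{L,\gamma}$ is smooth. A point $(E,\theta)$ belongs to it if and only if there is a morphism
\[
\phi\colon E\to E\otimes\gamma,\qquad [\phi,\theta]=0,\qquad \phi^m=1 .
\]
Such a $\phi$ is unique up to $\mu_m$. It exhibits $E$ as $\nu_*E'$ for a bundle $E'$ of rank $r$ on $C_\gamma$. So the eigenvalues of $\phi$ at $y\in C$ are the points of $\nu^{-1}(y)$, each with multiplicity $r$.

The element $\gamma$ acts on $\BH^1(\cC)$ through conjugation by $\phi$. Write $\cE=\cH\oplus\cV$, where $\cH$ is the fixed part and $\cV$ is the sum of the other eigenbundles. The bundle $\cV$ has rank $v$. It is self-dual, so it has degree $0$. The normal space to $\N^\gamma$ is
\[
\cN=\BH^1(\cV\to\cV\otimes D),\qquad \dim\cN=v\deg D=2(2g-1)v .
\]
Similarly, on the tangent space of $\M^L$ at a fixed point, each $m$-th root of unity other than $1$ occurs with the same multiplicity $(2g-2)mr^2$. It follows that
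\begin{equation}\label{weight}
\dim\M^L-w(\gamma)=(g-1)v .
\end{equation}

\subsection{Prym varieties and the Weil pairing}\label{prym}
Put $J_\gamma=J/\ker\varrho_\gamma$. Multiplication by $n$ induces an isogeny $J_\gamma\to J$. By the definition of the Weil pairing, the kernel of the dual isogeny is generated by $\gamma$. So the pullback of $J_\gamma\to J$ along an Abel--Jacobi map $C\to J$ is the cover $C_\gamma$.

Let $\B^\circ\subset\B$ be the open set where the spectral curve $\pi\colon Y\to C$ is geometrically integral, and let $b\in\B^\circ$. Higgs bundles with characteristic polynomial $b$ are automatically stable, and they are the direct images of torsion-free sheaves of rank one on $Y$ \cite{BNR}. So the projective variety $\N^L_b$ makes sense for $L$ of any degree. A line bundle $t$ on $Y$ induces a $\Gamma$-equivariant isomorphism $\N^L_b\to\N_b^{L\otimes\Nm t}$. In particular the group
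\[
P=\ker(\Nm\colon\Pic^0(Y)\to J)
\]
acts on $\N_b^L$, and $\Gamma$ acts through $\pi^*\colon\Gamma\to P$. Let $P^0$ be the identity component and $\Gamma^0\subset\Gamma$ its preimage. Since $\Nm\circ\pi^*$ is multiplication by $n$, the map $\pi^*$ induces isomorphisms
\begin{equation}\label{components}
J/\Gamma^0\cong\Pic^0(Y)/P^0,\qquad \Gamma/\Gamma^0\cong P/P^0 .
\end{equation}

\begin{lemma}\label{support}
Let $\kappa$ be a generator of the group $\langle\varrho_\gamma\rangle$. Then $[\N]_\kappa$ vanishes at every point $b\in\B^\circ$ outside $h(\N^\gamma)$.
\end{lemma}

\begin{proof}
Suppose that the $\kappa$-part of the motive of $\N_b$ is not zero. By Lemma \ref{homotopy}, $\Gamma^0\subset\ker\kappa=\ker\varrho_\gamma$. By \eqref{components} the norm $\Pic^0(Y)\to J$ then lifts to $J_\gamma$.

Pass to an algebraic closure of $k(b)$ and compose this lift with an Abel--Jacobi map of the smooth locus of $Y$. We see that the map from the normalization $\widehat Y$ to $C$ lifts to $C_\gamma$. So $\gamma$ is trivial on $\widehat Y$, and the direct image of any line bundle on $\widehat Y$ is a $\gamma$-fixed Higgs bundle over $b$. As $\Nm\colon\Pic(\widehat Y)\to\Pic(C)$ is onto, we can arrange that its determinant is $L$. Thus $b\in h(\N^\gamma)$.
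\end{proof}

\section{The fixed locus as a critical locus}\label{sec4}

In this section $\gamma\neq1$.

\subsection{A linear combination of eigenvalues}\label{function}
The line bundle $\gamma(\Delta)$ has degree $2g$, so it has no base points. Choose a section of it with reduced divisor $\Pi$. Then $\gamma\otimes D=K_C(\Pi)$, and the residue identifies $\gamma_y\otimes D_y$ with $k$ for $y\in\Pi$.

Let $U\subset\B^\circ$ be the open set where the characteristic polynomial has distinct roots $\lambda_{y,1},\dots,\lambda_{y,n}\in D_y$ at each $y\in\Pi$. A general $\Pi$ avoids any given finite set, so these open sets cover $\B^\circ$ as $\Pi$ varies.

A \emph{coloring} attaches to each root $\lambda_{y,i}$ an element $\epsilon_{y,i}$ of $\nu^{-1}(y)\subset\gamma_y$, every element being used $r$ times. Colorings form a finite \'etale cover $U'\to U$ on which $\mu_m$ acts freely. On $U'$ we define
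\begin{equation}\label{F}
F=\sum_{y\in\Pi}\ \sum_{i=1}^n\epsilon_{y,i}\,\lambda_{y,i}.
\end{equation}

A point of the smooth variety $\N'=\N\times_\B U'$ is a Higgs bundle together with operators $\phi_y\colon E_y\to E_y\otimes\gamma_y$, $y\in\Pi$, acting by $\epsilon_{y,i}$ on the eigenlines of $\theta_y$. The pullback of $F$ to $\N'$ is
\[
f=\sum_{y\in\Pi}\tr(\phi_y\theta_y).
\]
Let $Z=\N^\gamma\times_\B U$, and let $Z'\to Z$ be the $\mu_m$-torsor of choices of $\phi$ as in \ref{fixed}. Restricting $\phi$ to $\Pi$ gives a $\mu_m$-equivariant map $Z'\to Z\times_UU'$ of finite \'etale covers of $Z$. It is injective, so $Z'$ is a smooth closed subvariety of $\N'$ with normal bundle $\cN$.

\begin{proposition}\label{critical}
The function $f$ vanishes on $Z'$, its critical locus is $Z'$, and its Hessian is non-degenerate on $\cN$.
\end{proposition}

\begin{proof}
On $Z'$, the function $f$ is the sum of the residues of $\tr(\phi\theta)\in H^0(C,K_C(\Pi))$, so it is zero. The tangent space of the critical scheme is the kernel of the Hessian. It is therefore enough to show that the critical scheme and $Z'$ have the same points with values in $R=k$ and in $R=k[s]/(s^2)$.

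Let $(E,\theta,(\phi_y))$ be an $R$-point of $\N'$. In a first order deformation of it we can trivialize the fibers $E_y$ so that the eigenspaces of $\phi_y$ stay constant. So $df$ is the composite
\[
\BH^1(\cC)\longrightarrow\BH^1(\cC|_\Pi)=\coker(\ad\theta|_\Pi)\longrightarrow R,
\]
where the last map is $u\mapsto\sum_y\tr(\phi_yu_y)$. Now dualize the exact sequence
\[
\BH^1(\cC)\longrightarrow\BH^1(\cC|_\Pi)\longrightarrow\BH^2(\cC(-\Pi)).
\]
The ring $R$ is self-injective and $\cO(\Pi-\Delta)=\gamma$. So \eqref{serre} gives an exact sequence
\[
\BH^0(\cC\otimes\gamma)\longrightarrow\BH^0(\cC\otimes\gamma|_\Pi)\longrightarrow\BH^1(\cC)^* .
\]
The operators $\phi_y$ are traceless and commute with $\theta_y$. They form an element of the middle term, whose image is $df$.

Hence $df=0$ if and only if the $\phi_y$ extend to a morphism $\phi\colon E\to E\otimes\gamma$ commuting with $\theta$; such a morphism is traceless since $H^0(C,\gamma)=0$. In that case $\phi^m$ is a scalar by stability, and it equals $1$ along $\Pi$. So $df=0$ exactly when the point lies in $Z'(R)$.
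\end{proof}

\subsection{Orientation}
Replacing $\phi$ by $\zeta\phi$, with $\zeta\in\mu_m$, multiplies the Hessian by $\zeta$. So the Hessian descends to a quadratic form $\beta$ on the bundle $\cN$ over $Z$, with values in a line bundle.

\begin{proposition}\label{orientation}
The quadratic bundle $(\cN,\beta)$ over $Z$ has a $\Gamma$-invariant orientation.
\end{proposition}

\begin{proof}
We compare $\cN$ with $\cW=\bigoplus_{y\in\Pi}\cV_y\otimes D_y$. Fix a point of $Z'$. In an eigenbasis of $\theta_y$, the space $\cV_y$ consists of the matrices with $u_{ij}=0$ whenever $\epsilon_{y,i}=\epsilon_{y,j}$. So
\[
\beta'(u)=\sum_{y\in\Pi}\ \sum_{i<j}\frac{\epsilon_{y,i}-\epsilon_{y,j}}{\lambda_{y,i}-\lambda_{y,j}}\;u_{y,ij}\,u_{y,ji}
\]
is a non-degenerate form on $\cW$. It depends on $\phi$ in the same way as $\beta$.

\emph{An orientation of $\cW$.} Fix a generator $\zeta$ of $\mu_m$. For each $y\in\Pi$, order $\nu^{-1}(y)$ once and for all as $\epsilon,\zeta\epsilon,\dots,\zeta^{m-1}\epsilon$. This orders the eigenspaces of $\phi_y$. The block upper triangular matrices then form a maximal isotropic subspace $\cW^+\subset\cW$. Replacing $\phi$ by $\zeta\phi$ moves the last block to the first place. The new subspace meets the old one in codimension $2g\cdot r(n-r)$, which is even. So the family of $\cW^+$ does not depend on $\phi$.

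\emph{An orientation of $\cN\oplus\cW$.} Let $u\in H^0(\cV\otimes D)$. Its image in $\cN$ is tangent to the path $(E,\theta+su)$. Along this path the eigenvalues at $y$ are
\[
\lambda_{y,i}+s^2\sum_{j\neq i}\frac{u_{y,ij}\,u_{y,ji}}{\lambda_{y,i}-\lambda_{y,j}}+O(s^3).
\]
Inserting this in \eqref{F} gives $\beta(u)=\beta'(u|_\Pi)$. So the image $I$ of $H^0(\cV\otimes D)\to\cN\oplus\cW$ is isotropic for $\beta\oplus(-\beta')$.

The kernel of this map consists of the sections $[\theta,\eta]$, $\eta\in H^0(\cV)$, which vanish on $\Pi$. Since $\ad\theta$ is invertible on $\cV|_\Pi$, it is isomorphic to $H^0(\cV(-\Pi))$. Composition with $\phi$ identifies $\cV$ with $\cV\otimes\gamma$, so
\[
H^0(\cV(-\Pi))\cong H^0(\cV(-\Delta))\cong H^1(\cV\otimes D)^* .
\]
Hence $\dim I=\chi(\cV\otimes D)=(3g-1)v$. This is half of $\dim\cN+\dim\cW=(4g-2)v+2gv$, so $I$ is maximal isotropic.

Now choose the family of those maximal isotropic subspaces $\cN^+\subset\cN$ for which $\cN^+\oplus\cW^+$ is in the family of $I$. This is an orientation over the dense open subset of $Z$ where $h^1(\cV\otimes D)$ is locally constant. It is $\Gamma$-invariant, since the construction is unchanged when $E$ is tensored by a line bundle. As $Z$ is smooth, a section of a finite \'etale cover over a dense open subset extends uniquely to $Z$.
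\end{proof}

\section{Mirror symmetry over the Hitchin base}\label{sec5}

\subsection{The main result}
From now on $L$ and $L'$ have degrees $d$ and $d'$ prime to $n$. We fix $\gamma\in\Gamma$ and a generator $\kappa$ of $\langle\varrho_\gamma\rangle$, and keep the notation of \ref{fixed}. The dependence on the degrees in the following statement is the one found for Hodge structures in \cite[Theorem 0.5]{MS}.

\begin{theorem}\label{relative}
We have $[\M^L]_{\kappa^{d'}}=\BL^{(g-1)v}\,[\M^{L',\gamma}]_{\kappa^{d}}$ in $\K(\A)$.
\end{theorem}

This implies Theorem \ref{main}. Choose $e$ with $ed\equiv-q \bmod n$ and take $\kappa=\varrho_\gamma^e$. As $\gamma$ runs through $\Gamma$, the character $\kappa^{d'}$ runs once through all characters of $\Gamma$. It remains to sum over $\gamma$, push forward to the point, and use \eqref{weight} and \ref{groth}(c).

\subsection{Proof of Theorem \ref{relative}}
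We remove the poles from the following statement, whose proof occupies the next section.

\begin{theorem}\label{withpoles}
We have $[\N^L]_{\kappa^{d'}}=\BL^{(2g-1)v}\,[\N^{L',\gamma}]_{\kappa^{d}}$ in $\K(\B)$.
\end{theorem}

As in \cite{MS}, consider the function $\sum_{y\in\Delta}\tr\bigl((\res_y\theta)^2\bigr)$. It comes from a linear form on $\B$, whose kernel $i\colon H\to\B$ contains $\A$. Since \eqref{resmap} is smooth, the critical locus of this function on $\N$ is $\M$. The normal bundle is $\bigoplus_{y\in\Delta}\cE_y$, and the Hessian is the sum of the trace forms. Passing to $\gamma$-invariants, the critical locus on $\N^\gamma$ is $\M^\gamma$. Its normal bundle is $\bigoplus_{y\in\Delta}\cH_y$, of rank $2g(n^2-1-v)>0$, and the Hessian is again non-degenerate.

This bundle has a $\Gamma$-invariant orientation. To see this, trivialize each $\gamma_y$, $y\in\Delta$, by a point of $\nu^{-1}(y)$. \'Etale locally on $\M^\gamma$, choose $\phi$ and identify all the pairs $(E_y,\phi_y)$ with one standard pair $(k^n,\phi_0)$. The normal bundle becomes $\mathfrak z^{2g}$, where $\mathfrak z\subset\mathfrak{sl}_n$ is the centralizer of $\phi_0$. A change of the identifications acts through a connected group of isometries. Up to such a change, replacing $\phi$ by $\zeta\phi$ acts by the same isometry on each of the $2g$ factors. In both cases the determinant is $1$. So a fixed family of maximal isotropic subspaces of $\mathfrak z^{2g}$ defines an orientation, and tensoring $E$ by a line bundle preserves it. The case $\gamma=1$ treats $\M\subset\N$.

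Apply $i^!-\BL\,i^*$ to Theorem \ref{withpoles} and divide by $1-\BL$. Proposition \ref{morse} gives
\[
\BL^{g(n^2-1)}\,[\M^L]_{\kappa^{d'}}=\BL^{(2g-1)v+g(n^2-1-v)}\,[\M^{L',\gamma}]_{\kappa^{d}}
\]
in $\K(H)$. Restricting to $\A$ proves Theorem \ref{relative}.\qed

\section{Proof of Theorem \ref{withpoles}}\label{sec6}

\subsection{Reduction to integral spectral curves}
Let $\ft$ be the space of $\Delta$-tuples of traceless diagonal matrices, and let $\fc$ be its quotient by $\mathfrak S_n^\Delta$. The characteristic polynomials of the residues define a morphism $\B\to\fc$.

\begin{lemma}\label{reduction}
It is enough to prove Theorem \ref{withpoles} at every point of $\B^\circ$.
\end{lemma}

\begin{proof}
Suppose that the characteristic polynomial has a monic factor $X^j+a_1X^{j-1}+\cdots$ with $0<j<n$. Then $a_1$ is a section of $K_C(\Delta)$. The residue theorem gives a relation $\sum_{y\in\Delta}\sum_{i\in I_y}\lambda_{y,i}=0$, with $|I_y|=j$, between the eigenvalues of the residues. These relations define finitely many hyperplanes of $\ft$. So $\B^\circ$ contains the preimage of a non-empty open subset of $\fc$. By Lemma \ref{points} and Proposition \ref{extend}, we only have to show that $h_*\one_{\N^\gamma}$ is admissible, for every $\gamma$ including $\gamma=1$.

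Let $\widetilde\N$ parametrize the points of $\N$ together with a complete flag in each $E_y$, $y\in\Delta$, preserved by $\res_y\theta$. It is the pullback of the Grothendieck--Springer map along the smooth morphism \eqref{resmap}, so the ordered eigenvalues define a smooth morphism $\widetilde\N\to\ft$. The fixed locus $\widetilde\N^\gamma$ is then smooth over $\ft$ as well.

The proper map $p\colon\widetilde\N^\gamma\to\N^\gamma$ is onto, because the commuting operators $\phi_y$ and $\res_y\theta$ preserve a common flag. It is \'etale of degree $(n!)^{2g}$ over the locus where all residues have distinct eigenvalues. This locus is dense in $\widetilde\N^\gamma$ by smoothness over $\ft$, hence dense in $\N^\gamma$. Both varieties being smooth, the unit and the trace give morphisms $\one\to p_*\one\to\one$ with composite $(n!)^{2g}$. So $h_*\one_{\N^\gamma}$ is a direct summand of $(hp)_*\one_{\widetilde\N^\gamma}$.
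\end{proof}

\subsection{Changing the degree}

\begin{proposition}\label{degree}
For every point $b\in\B^\circ$ we have $[\N_b^{L,\gamma}]_{\kappa^{d'}}=[\N_b^{L',\gamma}]_{\kappa^{d}}$.
\end{proposition}

\begin{proof}
Put $K=k(b)$ and use the notation of \ref{prym}. The group $P$ acts on both varieties. If $\kappa$ is non-trivial on $\Gamma^0$, both sides vanish by Lemma \ref{homotopy}. Otherwise we view $\kappa$ as a character of $P/P^0$, by \eqref{components}. A torsion point $z\in P(\overline K)$ is the product of an element of $\pi^*\Gamma$ and a torsion point of $P^0$. By the same lemma it acts on $\kappa^j$-isotypical parts by $\kappa(z)^j$.

Choose $y\in C(k)$ and an $n$-th root $t$ of $\pi^*\cO(y)$ on $Y_{\overline K}$. Its norm $L_1$ is an $n$-th root of $\cO(ny)$, so it is defined over $k$ and has degree $1$. Tensoring Higgs bundles by elements of the divisible group $J(k)$, we may assume $L=L_1^d$ and $L'=L_1^{d'}$. For $e\in\BZ$, let $Z_e$ be the $\gamma$-fixed locus in $\N_b^{L_1^e}$ and let $\mot(Z_e)$ be its cohomological motive over $K$.

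Tensoring by $t^e$ is a $\Gamma$-equivariant isomorphism $Z_0\to Z_e$ over $\overline K$. An element $\sigma\in\Gal(\overline K/K)$ changes it by $z_\sigma^e$, where $z_\sigma=\sigma(t)\otimes t^{-1}\in P[n]$. So $\sigma$ multiplies both of the resulting isomorphisms
\[
\mot(Z_d)_{\kappa^{d'}}\longrightarrow\mot(Z_0)_{\kappa^{d'}},\qquad
\mot(Z_{d'})_{\kappa^{d}}\longrightarrow\mot(Z_0)_{\kappa^{d}}
\]
by the same scalar $\kappa(z_\sigma)^{dd'}$. By Galois descent it is enough to show that the two targets are isomorphic over $K$. For this we construct a locally constant function $\psi\colon Z_0\to\mu_n$, defined over $K$, with $\psi(\delta x)=\kappa(\delta)\psi(x)$ for $\delta\in\Gamma$. Multiplication by $\psi^{d-d'}$ is then the required isomorphism.

Since $C_\gamma\to J$ lifts to $J_\gamma$, the norm $\Pic^0(C_\gamma)\to J$ lifts uniquely to a homomorphism $\Nm'\colon\Pic^0(C_\gamma)\to J_\gamma$. By uniqueness $\Nm'$ is invariant under deck transformations, and $\Nm'(\nu^*\delta^r)$ is the class of $\delta$ for every $\delta\in J$. For a point of $Z_0$, write $E=\nu_*E'$ as in \ref{fixed}. The bundle $E'$ has degree $0$ and is unique up to deck transformations. So $E\mapsto\Nm'(\det E')$ is a well-defined $\Gamma$-equivariant morphism $Z_0\to J_\gamma$. As $\det E$ is trivial, it takes values in the fiber over $(\det\nu_*\cO)^{-r}\in J(k)$. This fiber is a finite set of $k$-points on which $\Gamma/\ker\kappa$ acts simply transitively, and this gives $\psi$.
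\end{proof}

\subsection{End of proof}

\begin{proposition}\label{integral}
For every $b\in\B^\circ$ and every generator $\kappa$ of $\langle\varrho_\gamma\rangle$ we have
\[
[\N^L_b]_\kappa=\BL^{(2g-1)v}\,[\N_b^{L,\gamma}]_\kappa .
\]
\end{proposition}

\begin{proof}
There is nothing to prove if $\gamma=1$. Otherwise choose $\Pi$ as in \ref{function} such that $b\in U$. By Lemma \ref{support} we may assume $b\in h(Z)$.

Put $V=U'/\mu_m$. The map $Z'\to U'$ induces a map $Z\to V$, which is constant on the geometric fibers of $Z\to U$. Indeed, $\phi$ commutes with $\theta$, so it is multiplication by a rational section of $\pi^*\gamma$ on the spectral curve $Y$, with $m$-th power $1$. Since $Y$ is integral, such a section is unique up to $\mu_m$. The coloring consists of its values above $\Pi$.

The graph of $Z\to V$ is open and closed in $Z\times_UV$. Remove from $V$ the image of its complement, which is closed by properness, and call the result $V^\circ$. By the previous paragraph $Z\times_UV^\circ=Z$. In particular, above each point of $h(Z)$ there is exactly one point of $V^\circ$, and it has the same residue field.

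The equation $F=0$ is $\mu_m$-invariant and defines a hypersurface $i\colon H\to V^\circ$. Put $X=\N\times_\B V^\circ$. By Propositions \ref{critical} and \ref{orientation}, we can apply Proposition \ref{morse} to $Z\subset X$ and get
\[
i^![X]_\kappa-\BL\,i^*[X]_\kappa=(1-\BL)\,\BL^{(2g-1)v}\,[Z]_\kappa .
\]
On the other hand, $H$ contains the image of $Z$, which is the whole preimage of $h(Z)$ in $V^\circ$. By Lemma \ref{support} the class $[X]_\kappa$ vanishes outside $H$, so $i^![X]_\kappa=i^*[X]_\kappa$ by Lemma \ref{points}. Dividing by $1-\BL$, we find $i^*[X]_\kappa=\BL^{(2g-1)v}[Z]_\kappa$. It remains to restrict to the point above $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{withpoles}]
Apply Proposition \ref{integral} to the generator $\kappa^{d'}$, and then Proposition \ref{degree}. This gives the identity at every point of $\B^\circ$, which is enough by Lemma \ref{reduction}.
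\end{proof}

\end{document}
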